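\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\boldsymbol{L}}
\newcommand{\DGA}{\mathtt{DGA}}
\newcommand{\CDGA}{\mathtt{CDGA}}
\newcommand{\Ho}{\mathtt{Ho}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\DRep}{\operatorname{DRep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rH}{\mathrm{H}}
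\newcommand{\HC}{\mathrm{HC}}
\newcommand{\rHC}{\overline{\mathrm{HC}}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\n}{\natural}
\newcommand{\ax}{\langle x\rangle}

\begin{document}

\title{Derived Characters by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Berest, Khachatryan and Ramadoss on derived representation schemes and the trace maps $\HC_n(A)\to\rH_n[\DRep_V(A)]$, including the relative case and the explicit chain formula. We adjoin to a resolution of $A$ a variable $x$ with $dx=1$. One substitution then turns the generators of the resolution into cycles, and another turns the twisting cochain of the trace formula into a logarithmic derivative. The proof uses no theorem on model categories, no spectral sequence and no prior computation of cyclic homology.
\end{abstract}
\maketitle

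\section{Introduction}

Fix a field $k$ of characteristic zero. The representations of an associative $k$-algebra $A$ in a finite-dimensional space $V$ are the points of an affine scheme $\Rep_V(A)$. Its coordinate ring $A_V$ is determined by the bijections
\begin{equation}\label{adj}
\Hom(A_V,\,B)\cong\Hom(A,\,\End V\otimes B),
\end{equation}
where $B$ runs over commutative algebras. A derived version of this scheme was first built by Ciocan-Fontanine and Kapranov \cite{CK}. The main theorem of Berest, Khachatryan and Ramadoss \cite[Theorem~2.2]{BKR} extends \eqref{adj} to a Quillen pair, with $A$ a DG algebra over an arbitrary DG algebra $S$ and $V$ a finite-dimensional DG $S$-module. It yields an adjunction
\[
\LL(-)_V:\ \Ho(\DGA_S)\rightleftarrows\Ho(\CDGA_k)\ :\End V\otimes-\,.
\]
The left adjoint sends $A$ to $\DRep_V(A)=R_V$, where $R\to A$ is a cofibrant resolution. The homology $\rH_\bullet(A,V)$ of $R_V$ is called representation homology.

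The other half of their result is a link with cyclic homology. The character $A/[A,A]\to A_V$ of the universal representation extends to natural maps
\begin{equation}\label{traces}
\Tr_V(A)_n:\ \HC_n(A)\to\rH_n(A,V)^{\GL(V)},\qquad n\ge0 .
\end{equation}
For $n\ge1$ these come from maps defined over any base $S$, through the Feigin--Tsygan isomorphism
\begin{equation}\label{FTintro}
\rHC_n(A)\cong\rH_n\big(R/(k+[R,R])\big).
\end{equation}
They are induced by an explicit chain map: one takes the cyclic sum of a twisting cochain $\theta$ inverting $R\to A$, and then the matrix trace \cite[Theorem~4.2]{BKR}.

In this paper we prove both halves in their original generality. The difficult points in the second half are \eqref{FTintro} and the identification of the chain map with \eqref{traces}. Both become easy in the algebra $R\ax$ obtained by freely adjoining $x$ with $dx=1$. First, the substitution
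\begin{equation}\label{sub1}
v\ \longmapsto\ d(xv)=v-x\,dv
\end{equation}
replaces each generator of $R$ by a cycle. An Euler homotopy then proves \eqref{FTintro}. Second, the equation $\delta\theta=\theta^2$ of a twisting cochain implies
\begin{equation}\label{sub2}
\theta=(1-u)^{-1}\delta u,\qquad u=x\theta .
\end{equation}
So the cyclic sum of $\theta$ is the boundary of the cyclic sum of $-\log(1-u)$. This one identity shows that the explicit formula is a chain map and that it induces \eqref{traces}.

Let us compare this with earlier proofs. In \cite{BKR}, the isomorphism \eqref{FTintro} is obtained from a model structure on the category of morphisms of DG algebras and the octahedral axiom. The chain formula then requires Quillen's description of the cyclic complex inside the bar construction, a spectral sequence, the cyclic homology of tensor algebras and the existence of $A_\infty$-inverses. The original proof of \eqref{FTintro} in \cite{FT} uses spectral sequences; see \cite{Y} for a later account and an extension. The recent construction of traces for involutive algebras in \cite{BRW} follows the plan of \cite{BKR}. For augmented algebras, the maps \eqref{traces} are explained by Koszul duality in \cite{BFPRW}. Erlikhman \cite{E} recovers them from the circle-equivariant functoriality of traces in the Morita $(\infty,2)$-category. None of these tools is needed below. Besides elementary homological algebra, we quote only the standard identities \eqref{ids} among the operators that define the cyclic complex.

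To our knowledge, the use of \eqref{sub1} and \eqref{sub2} for this purpose is new. The setting is not. The description of the cyclic complex by means of $A\ax$ belongs to the Feigin--Tsygan approach (see \cite[Proposition~3.1]{BKR}). The algebra of cochains and its trace are due to Quillen \cite{Q}, and are also used in \cite[Section~4.3]{BKR}. Our logarithm is an instance of Jacobi's formula $d\log\det g=\operatorname{tr}(g^{-1}dg)$; for related transgression formulas, see \cite{Q,CS}.

For the first half of the result our claim is more modest. The proof in \cite{BKR} is already brief once Hinich's model structures and Quillen's Adjunction Theorem are granted. We replace both by one lemma on polynomial homotopies, which we prove in full and which also derives the cyclic functor. This argument is assembled from classical ideas of Brown \cite{Br} and Bousfield--Gugenheim \cite{BG}, in the spirit of \cite{GNPR}. The use of polynomial homotopies to construct the derived functor, though not the adjunction, is already noted in \cite[Section~2.3]{BKR}.

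The contents are as follows. Section~\ref{S2} constructs the derived representation functor (Theorem~\ref{main}). Section~\ref{S3} proves the relative form of \eqref{FTintro} (Theorem~\ref{FT}). Section~\ref{S4} constructs the trace maps (Theorem~\ref{tr}) and proves the chain formula (Theorem~\ref{formula}). The further results of \cite{BKR}, such as those on bimodules and operations, are not treated here.

\section*{Notation and Conventions}

Algebras are associative and unital, and $\otimes$ means $\otimes_k$. Complexes are $\Z$-graded, differentials have degree $-1$, and signs follow the Koszul rule. We write $B_\n=B/[B,B]$ for the quotient of a DG algebra by the span of its graded commutators. The objects of $\DGA_S$ are the DG algebra maps $S\to A$, and $\CDGA_k$ is the category of commutative DG algebras. For either category $\mathcal C$, we let $\gamma:\mathcal C\to\Ho(\mathcal C)$ be the localization at the quasi-isomorphisms.

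As in \cite{BKR}, a \emph{fibration} is a surjection and an \emph{acyclic fibration} is a surjective quasi-isomorphism. An object $Q$ is \emph{cofibrant} if morphisms from $Q$ lift through all acyclic fibrations. A \emph{resolution} of $A$ is an acyclic fibration $Q\to A$ with $Q$ cofibrant. A \emph{Quillen pair} is an adjunction whose right adjoint preserves fibrations and acyclic fibrations. These terms refer to the model structures of \cite{H}, but we will use only the definitions just given.

For an ordinary algebra $A$, define operators on $A^{\otimes n}$ by
\begin{align*}
t(a_1,\dots,a_n)&=(-1)^{n-1}(a_n,a_1,\dots,a_{n-1}),\qquad N=1+t+\dots+t^{n-1},\\
b'(a_1,\dots,a_n)&=\textstyle\sum_{i=1}^{n-1}(-1)^{i-1}(a_1,\dots,a_ia_{i+1},\dots,a_n),\\
b(a_1,\dots,a_n)&=b'(a_1,\dots,a_n)+(-1)^{n-1}(a_na_1,a_2,\dots,a_{n-1}),
\end{align*}
with $b=b'=0$ for $n\le1$. They satisfy (see \cite[Sections~1.1 and~2.1]{L})
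\begin{equation}\label{ids}
b^2=(b')^2=0,\qquad b(1-t)=(1-t)b',\qquad b'N=Nb .
\end{equation}
Connes' complex $\CC(A)$ has terms $\CC_{n-1}(A)=A^{\otimes n}/\operatorname{Im}(1-t)$ and differential $b$. Its homology is $\HC_\bullet(A)$. For $A\ne0$, the homology of $\CC(A)/\CC(k)$ is $\rHC_\bullet(A)$.

\section{Derived Representation Schemes}\label{S2}

Let $V\neq0$ be a complex of finite total dimension, and let $E=\End V$ be its DG algebra of endomorphisms. Fix a DG algebra $S$ and a morphism $\varrho:S\to E$.

\subsection{The representation functor}

We use generic matrices in coordinate-free form. The construction is the abelianized Sweedler product of \cite{AJ}.

\begin{proposition}\label{rep}
The functor $E\otimes-:\CDGA_k\to\DGA_S$ has a left adjoint $A\mapsto A_V$.
\end{proposition}

\begin{proof}
Let $F=\Sym(E^*\otimes A)$ be the free commutative DG algebra on the complex $E^*\otimes A$. Since $\dim E<\infty$, there is a chain map $\pi:A\to E\otimes F$ such that every chain map $A\to E\otimes B$ equals $(\id\otimes g)\pi$ for a unique morphism $g:F\to B$. This chain map is a morphism in $\DGA_S$ exactly when $\id\otimes g$ kills the subcomplex $D\subset E\otimes F$ spanned by
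\[
\pi(aa')-\pi(a)\pi(a'),\qquad \pi(s\cdot1_A)-\varrho(s)\otimes1\qquad(a,a'\in A,\ s\in S).
\]
Equivalently, $g$ kills the image of the contraction $E^*\otimes D\to F$. This image is a subcomplex, and $A_V$ is the quotient of $F$ by the ideal it generates.
\end{proof}

We write $\pi_V:A\to E\otimes A_V$ for the unit of the adjunction.

\begin{remark}
In \cite{BKR}, $A_V$ is defined as the abelianization of the graded centralizer $Z$ of $E$ in $E*_SA$. The two definitions agree, by Wedderburn's argument. Since $E\otimes E^{\rm op}\cong\End E$, every graded $E$-bimodule is a direct sum of shifts of $E$. The center of $E$ is $k$, so multiplication $E\otimes Z\to E*_SA$ is an isomorphism. Thus morphisms $A\to E\otimes B$ in $\DGA_S$ correspond to morphisms $E\otimes Z\to E\otimes B$ in $\DGA_E$, and, by taking centralizers, to morphisms $Z\to B$.
\end{remark}

\subsection{Resolutions and homotopies}

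We call $Q\in\DGA_S$ \emph{semi-free} if, as a graded algebra, it is the free product of $S$ and a free algebra on homogeneous generators $v_i$, subject to the following condition. Each $v_i$ has a \emph{level} in $\{0,1,2,\dots\}$, and $dv_i$ lies in the subalgebra generated by $S$ and the generators of lower level. An \emph{almost free} algebra is a non-negatively graded DG algebra that is free as a graded algebra. It is semi-free over $k$, with degree as level. The next lemma is the usual process of killing cycles, which goes back to Tate \cite{T}.

\begin{lemma}\label{res}
Semi-free algebras are cofibrant, and every $A\in\DGA_S$ has a semi-free resolution. Every ordinary $k$-algebra has an almost free resolution.
\end{lemma}

\begin{proof}
We lift a morphism $Q\to C$ through an acyclic fibration $B\to C$ level by level. Suppose that $dv$ has been sent to $c\in B$, and choose $e\in B$ over the image of $v$. Then $de-c$ is a cycle in the acyclic kernel, so it equals $de'$ with $e'$ in the kernel. Send $v$ to $e-e'$.

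To build a resolution $p:Q\to A$, start from $Q^0=S$. Obtain $Q^{l+1}$ from $Q^l$ by adjoining a generator $v$, with $dv=c$ and $p(v)=a$, for each homogeneous pair consisting of a cycle $c\in Q^l$ and an element $a\in A$ with $p(c)=da$. Then $p$ is surjective on cycles after one step and surjective after two. On $Q=\bigcup Q^l$ it is also injective on homology. If $S=k$ and $A$ is an ordinary algebra, the generators of degree $\ge0$ suffice.
\end{proof}

Let $\mathcal C$ be $\DGA_S$ or $\CDGA_k$. Let $\Omega=k[z]\oplus k[z]\,dz$ be the de Rham algebra of the line, with its evaluations $\ev_0,\ev_1:\Omega\to k$. A \emph{homotopy} is a morphism $A\to B\otimes\Omega$ in $\mathcal C$, and its \emph{ends} are its composites with $\ev_0$ and $\ev_1$. Two morphisms are \emph{homotopic} if they are joined by a chain of homotopies. We write $[A,B]$ for the set of homotopy classes, which is functorial in $A$ and $B$.

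Both evaluations are left inverse to the quasi-isomorphism $B\to B\otimes\Omega$. Hence homotopic morphisms have the same image under $\gamma$.

\begin{lemma}\label{hom}
If $Q\in\mathcal C$ is cofibrant, then $\gamma:[Q,B]\to\Hom_{\Ho(\mathcal C)}(Q,B)$ is bijective for every $B$.
\end{lemma}

\begin{proof}
We first show that $[Q,-]$ inverts every acyclic fibration $p:B\to C$. Surjectivity is the lifting property. For injectivity, consider the map
\[
(\ev_0,\,p\otimes\id,\,\ev_1):\ B\otimes\Omega\to B\times_C(C\otimes\Omega)\times_CB .
\]
As a graded space, $\Omega=k(1-z)\oplus kz\oplus J$, where $J=\Ker\ev_0\cap\Ker\ev_1$. So this map is surjective with acyclic kernel $\Ker p\otimes J$. Therefore a homotopy $Q\to C\otimes\Omega$ can be lifted with any prescribed lifts of its ends. The same follows for a chain of homotopies, which proves injectivity.

Now let $w:B\to C$ be any quasi-isomorphism, and put
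\[
P=\{(e,c)\in B\times(C\otimes\Omega):\ w(e)=\ev_0(c)\}.
\]
The projection $P\to B$ has the acyclic kernel $C\otimes\Ker\ev_0$ and the section $j(e)=(e,w(e)\otimes1)$. So $j$ is a quasi-isomorphism and is inverted by $[Q,-]$. The map $q:P\to C$, $q(e,c)=\ev_1(c)$, is surjective and satisfies $qj=w$, so it is an acyclic fibration. Hence $[Q,-]$ inverts $w$.

Thus $[Q,-]$ is a functor on $\Ho(\mathcal C)$, and the map $\gamma$ of the lemma is natural on $\Ho(\mathcal C)$. Its inverse is $\varphi\mapsto\varphi_*[\id_Q]$.
\end{proof}

Recall that a \emph{left derived functor} of $F:\DGA_S\to\mathcal D$ is a terminal pair consisting of a functor $\LL F:\Ho(\DGA_S)\to\mathcal D$ and a transformation $\varepsilon:\LL F\circ\gamma\to F$. Choose any resolution $p_A:QA\to A$ for each $A$. For $f:A\to A'$, let $\tilde f:QA\to QA'$ be a lift of $fp_A$.

\begin{corollary}\label{der}
If $F$ takes equal values on homotopic morphisms, then $\LL F$ exists, with $\LL F(A)=F(QA)$ and $\LL F(\gamma f)=F(\tilde f)$.
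\end{corollary}

\begin{proof}
By Lemma~\ref{hom}, the isomorphisms $\gamma p_A$ identify the morphisms $A\to A'$ in $\Ho(\DGA_S)$ with $[QA,QA']$, compatibly with composition. Applying $F$ defines $\LL F$, and we put $\varepsilon_A=F(p_A)$. Given another pair $(G,\,s:G\gamma\to F)$, the maps $s'_A=s_{QA}\circ G(\gamma p_A)^{-1}$ form a transformation $G\to\LL F$ with $\varepsilon s'=s$. If $A$ is cofibrant, then $p_A$ has a homotopy inverse by Lemma~\ref{hom}, so $\varepsilon_A$ is invertible and $s'_A$ is forced. Every object of $\Ho(\DGA_S)$ is isomorphic to a cofibrant one, so $s'$ is unique.
\end{proof}

\subsection{The derived adjunction}

We can now prove \cite[Theorem~2.2]{BKR}.

\begin{theorem}\label{main}
$(a)$ The adjunction $(-)_V:\DGA_S\rightleftarrows\CDGA_k:E\otimes-$ is a Quillen pair.

$(b)$ The total left derived functor $\LL(-)_V:\Ho(\DGA_S)\to\Ho(\CDGA_k)$ exists. It sends $A$ to $(QA)_V$ and $\gamma f$ to $\gamma(\tilde f_V)$.

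$(c)$ For $A\in\DGA_S$ and $B\in\CDGA_k$, there is a natural bijection
\[
\Hom_{\Ho(\CDGA_k)}(\LL(A)_V,\,B)\cong\Hom_{\Ho(\DGA_S)}(A,\,E\otimes B).
\]
\end{theorem}

\begin{proof}
Tensoring with $E$ preserves surjections and quasi-isomorphisms. This proves $(a)$, exactly as in \cite{BKR}. It also shows that $E\otimes-$ descends to the homotopy categories and, by adjunction, that $Q_V$ is cofibrant when $Q$ is.

Since $E\otimes(B\otimes\Omega)=(E\otimes B)\otimes\Omega$, the adjunction matches homotopies with homotopies. Hence
\begin{equation}\label{htp}
[A_V,B]\cong[A,E\otimes B].
\end{equation}
If $f,g:A\to A'$ are homotopic, then so are $\pi_Vf$ and $\pi_Vg$, and therefore so are $f_V$ and $g_V$. Corollary~\ref{der}, applied to $\gamma\circ(-)_V$, gives $(b)$.

For $(c)$, replace $A$ by $QA$ in \eqref{htp} and apply Lemma~\ref{hom} to both sides. The resulting bijection is natural for morphisms $B\to B'$ and $QA\to QA'$, and hence on the homotopy categories.
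\end{proof}

The \emph{representation homology} of $A$ is $\rH_\bullet(S\backslash A,V)=\rH_\bullet((QA)_V)$. For $S=k$ it is written $\rH_\bullet(A,V)$.

\section{Relative Cyclic Homology}\label{S3}

\subsection{Deriving the commutator quotient}

Consider the functor $A\mapsto\cone(S_\n\to A_\n)$ from $\DGA_S$ to the derived category of $k$. Since $\Omega$ is commutative, $(B\otimes\Omega)_\n=B_\n\otimes\Omega$. So this functor inverts $B\to B\otimes\Omega$, and takes equal values on $\ev_0$ and $\ev_1$. By Corollary~\ref{der} it has a left derived functor. Following \cite{FT,BKR}, we set
\[
\HC_{n-1}(S\backslash A)=\rH_n\big[\cone(S_\n\to(QA)_\n)\big].
\]

\subsection{Adjoining a variable}

For a DG algebra $B$, let $B\ax$ be the free product of $B$ and the free algebra on a generator $x$ of degree $1$, with $dx=1$. Decompose the graded space $B\ax_\n$ according to the number $m$ of letters $x$. The part with $m=0$ is the subcomplex $B_\n$. For $m\ge1$, commutators with $B$ reduce every word to the form $xb_1xb_2\cdots xb_m$, and commutators with $x$ impose cyclic symmetry. So the $m$-th part is the space of coinvariants
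\begin{equation}\label{coinv}
(B[1]^{\otimes m})_{\Z/m},\qquad B[1]=xB .
\end{equation}
We define a complex $\CC(B)$ by the exact sequence
\begin{equation}\label{ses}
0\to B_\n\to B\ax_\n\to\CC(B)[1]\to0,
\end{equation}
where $[1]$ raises degrees by one and changes the sign of the differential.

For an ordinary algebra this is Connes' complex, with $(a_1,\dots,a_m)$ corresponding to $xa_1\cdots xa_m$. Indeed, the generator of $\Z/m$ acts by $t$. For $m\ge2$, differentiating the last $m-1$ letters $x$ gives $-b'$, and differentiating the first gives
\[
a_1xa_2\cdots xa_m\equiv(-1)^m\,xa_ma_1xa_2\cdots xa_{m-1}.
\]
The sum is $-b$, as required.

\begin{lemma}\label{qis}
The functor $\CC$ preserves quasi-isomorphisms.
\end{lemma}

\begin{proof}
The number of letters $x$ defines an increasing exhaustive filtration of $\CC(B)[1]$. Its quotients are the complexes \eqref{coinv}, with differential induced from $B$. These preserve quasi-isomorphisms, by the K\"unneth formula and exactness of coinvariants in characteristic zero. Apply the five lemma and pass to the union.
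\end{proof}

The next lemma is our first key step.

\begin{lemma}\label{key}
If $Q$ is semi-free over $S$, then $S\ax_\n\to Q\ax_\n$ is injective with acyclic cokernel.
\end{lemma}

\begin{proof}
For each generator $v_i$ of $Q$, put
\[
y_i=d(xv_i)=v_i-x\,dv_i .
\]
Let $\sigma$ be the endomorphism of the graded algebra $Q\ax$ that fixes $S\ax$ and sends $v_i$ to $y_i$. Since $dv_i$ involves only generators of lower level, $\sigma$ is invertible: its inverse is defined level by level by $v_i\mapsto v_i+\sigma^{-1}(x\,dv_i)$. Thus $Q\ax$ is freely generated over $S\ax$ by the \emph{cycles} $y_i$.

Grade $Q\ax$ by \emph{weight}, the number of letters $y_i$. The differential preserves weight, and the part of weight $0$ is $S\ax$. Let $h$ be the derivation of degree $1$ that vanishes on $S\ax$ and sends $y_i$ to $xy_i$. The derivation $dh+hd$ vanishes on $S\ax$ and fixes each $y_i$, so it is multiplication by the weight. Derivations act on the commutator quotient. Hence every part of $Q\ax_\n$ of positive weight is acyclic.
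\end{proof}

\begin{theorem}[Feigin--Tsygan]\label{FT}
For $A\in\DGA_S$ and $n\in\Z$, there is a natural isomorphism
\[
\rH_n\big[\cone(\CC(S)\to\CC(A))\big]\cong\HC_{n-1}(S\backslash A).
\]
In particular, $\rHC_n(A)\cong\HC_{n-1}(k\backslash A)$ for every ordinary algebra $A\ne0$.
\end{theorem}

\begin{proof}
Let $Q\to A$ be a semi-free resolution. As a graded algebra, $S$ is a retract of $Q$, so the sequence \eqref{ses} for $S$ embeds termwise in the one for $Q$. The quotient is an exact sequence
\[
0\to Q_\n/S_\n\to Q\ax_\n/S\ax_\n\to\big(\CC(Q)/\CC(S)\big)[1]\to0 .
\]
By Lemma~\ref{key}, its connecting map $\rH_n(\CC(Q)/\CC(S))\to\rH_n(Q_\n/S_\n)$ is bijective. The target is $\HC_{n-1}(S\backslash A)$, and Lemma~\ref{qis} identifies the source with the homology of the cone in the statement. All these maps commute with morphisms of resolutions, which gives naturality.
\end{proof}

For a resolution $R\to A$ of an ordinary algebra over $k$, Lemma~\ref{qis} and the connecting map of \eqref{ses} give
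\begin{equation}\label{kappa}
\kappa:\ \HC_n(A)\cong\rH_n(\CC(R))\to\rH_n(R_\n),\qquad n\ge0 .
\end{equation}
By naturality of connecting maps, the composite of $\kappa$ with $\rH_n(R_\n)\to\HC_{n-1}(k\backslash A)$ is, for $A\neq0$, the map
\begin{equation}\label{red}
\HC_n(A)\to\rHC_n(A)\cong\HC_{n-1}(k\backslash A).
\end{equation}

\begin{remark}
The map \eqref{red} is the one used in \cite{BKR}. There it arises as the boundary map of the triangle attached to $k\to A\to0$ (see the proof of Proposition~3.1 in that paper). Computed on the resolutions $k\to R\to R\ax$, that triangle is \eqref{ses} for $B=R$, taken modulo $k$. The only freedom is a sign $(-1)^n$ in the identification with the shifted cyclic complex, which we have fixed by writing $x$ on the left.
\end{remark}

\section{Trace Maps}\label{S4}

\subsection{Construction of the traces}

Let $\Tr_V:E\to k$ be the supertrace. For $Q\in\DGA_S$, consider the character
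\[
\chi=(\Tr_V\otimes\id)\,\pi_V:\ Q\to Q_V .
\]
It is a chain map, natural in $Q$, and it sends $S$ into $k\cdot1$. Since $Q_V$ is commutative, $\chi$ factors through $Q_\n$.

\begin{theorem}\label{tr}
$(a)$ For $A\in\DGA_S$, the character induces natural maps
\[
\Tr_V(S\backslash A)_n:\ \HC_{n-1}(S\backslash A)\to\rH_n(S\backslash A,V),\qquad n\ge1 .
\]

$(b)$ Let $S=k$, let $V$ be concentrated in degree $0$, and let $A\ne0$ be an ordinary algebra. The maps
\[
\Tr_V(A)_n=\rH_n(\chi)\circ\kappa:\ \HC_n(A)\to\rH_n(A,V),\qquad n\ge0,
\]
are independent of the resolution, are natural in $A$, and take $\GL(V)$-invariant values. For $n\ge1$, $\Tr_V(A)_n$ is the composite of \eqref{red} with $\Tr_V(k\backslash A)_n$. For $n=0$, we have $\rH_0(A,V)\cong A_V$, and $\Tr_V(A)_0$ is the usual character $A_\n\to A_V$.
\end{theorem}

\begin{proof}
$(a)$ For $Q=QA$, the character gives a natural chain map $\cone(S_\n\to Q_\n)\to Q_V/k\cdot1$. If $Q_V$ is acyclic, there is nothing to define. Otherwise $1\neq0$ in $\rH_0(Q_V)$, and the long exact sequence gives $\rH_n(Q_V)\cong\rH_n(Q_V/k\cdot1)$ for $n\ge1$.

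$(b)$ Both $\kappa$ and $\chi$ commute with morphisms of resolutions, which gives independence and naturality. An element $g\in\GL(V)$ acts on $R_V$ by the automorphism adjoint to $g^{-1}\pi_Vg$, so it fixes the image of $\chi$. The claim for $n\ge1$ follows from the description of \eqref{red} in terms of $\kappa$.

For $n=0$, take $R$ almost free, so that $R_V$ is non-negatively graded. Let $B$ be an ordinary commutative algebra. Morphisms $R_V\to B$ factor uniquely through $\rH_0(R_V)$, and morphisms $R\to E\otimes B$ factor uniquely through $A$. Hence $R_V\to A_V$ induces $\rH_0(R_V)\cong A_V$. If $r\in R_0$ lifts $a\in A$, then $d(xr)=r$. So $\kappa[a]=[r]$, and $\chi(r)$ maps to $\chi(a)$.
\end{proof}

For the rest of the paper we keep the assumptions of $(b)$ and fix an almost free resolution $p:R\to A$.

\subsection{Algebra cochains}

We recall the formalism of \cite{Q}. For a DG algebra $P$, a \emph{cochain} $\varphi$ of degree $j$ is a family of linear maps $\varphi_n:A^{\otimes n}\to P_{n+j}$, $n\ge0$. We call $\varphi_n$ its component of \emph{length} $n$. Cochains form a DG algebra $\mathcal A(P)$, the convolution algebra of maps from the bar construction of $A$ to $P$:
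\begin{align*}
(\varphi\psi)(a_1,\dots,a_n)&=\sum_{i=0}^n(-1)^{i|\psi|}\,\varphi(a_1,\dots,a_i)\,\psi(a_{i+1},\dots,a_n),\\
\delta\varphi&=d\circ\varphi+(-1)^{|\varphi|}\,\varphi\circ b' .
\end{align*}
The Leibniz rule expresses the fact that $b'$ is a coderivation for deconcatenation. The cochains of length $0$ form a copy of $P$. The \emph{cyclic sum} of $\varphi$ is
\[
\varphi^\n:\ \CC(A)\to P_\n,\qquad\varphi^\n=\varphi\circ N \mod [P,P].
\]

\begin{lemma}[Quillen]\label{cyc}
We have
\[
(\psi\varphi)^\n=(-1)^{|\varphi||\psi|}(\varphi\psi)^\n,\qquad(\delta\varphi)^\n=d\,\varphi^\n+(-1)^{|\varphi|}\varphi^\n\,b .
\]
\end{lemma}

\begin{proof}
The second formula follows from $b'N=Nb$. For the first, we may assume that $\varphi$ and $\psi$ are concentrated in lengths $i$ and $j$. Let $\alpha\in A^{\otimes i}$ and $\beta\in A^{\otimes j}$. Then $t^j(\alpha\otimes\beta)=(-1)^{ij}\beta\otimes\alpha$, so modulo commutators
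\begin{align*}
(\psi\varphi)\,t^j(\alpha\otimes\beta)&\equiv(-1)^{ij+j|\varphi|+(|\varphi|+i)(|\psi|+j)}\,\varphi(\alpha)\psi(\beta)\\
&=(-1)^{|\varphi||\psi|}(\varphi\psi)(\alpha\otimes\beta).
\end{align*}
Now compose with $N$ and use $t^jN=N$.
\end{proof}

A \emph{twisting cochain} for $p$ is a cochain $\theta\in\mathcal A(R)$ of degree $-1$, with components $f_n:A^{\otimes n}\to R_{n-1}$, such that $pf_1=\id_A$ and $\delta\theta=\theta^2$. Note that $f_0=0$. In components, the last equation reads
\begin{equation}\label{mc}
df_n=f_{n-1}\,b'+\sum_{i=1}^{n-1}(-1)^i\,m_R(f_i\otimes f_{n-i}),\qquad n\ge2,
\end{equation}
where $m_R$ is the multiplication of $R$. These are the equations of \cite[Section~4.3.3]{BKR}. They can be solved by the standard obstruction argument.

\begin{lemma}\label{tw}
A twisting cochain for $p$ exists.
\end{lemma}

\begin{proof}
Let $f_1:A\to R_0$ be a linear section of $p$ with $f_1(1)=1$. Since $\Ker p$ is acyclic, there is a homogeneous linear map $\eta$ from its cycles to $\Ker p$ with $d\eta=\id$.

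Suppose that $f_1,\dots,f_{n-1}$ have been found, and let $\theta'$ be the cochain with only these components. Then $\omega=(\theta')^2-\delta\theta'$ vanishes in lengths $<n$, and $\omega_n$ is the right side of \eqref{mc}. In length $n$, the identity $\delta\omega=\theta'\omega-\omega\theta'$ says that $d\omega_n=0$. Moreover $p\,\omega_n=0$: for $n=2$ because $p$ is multiplicative, and for $n>2$ because $\omega_n$ has values in positive degree. Put $f_n=\eta\,\omega_n$.
\end{proof}

\subsection{The trace formula}

We now prove \cite[Theorem~4.2]{BKR}. Recall that $\chi(r)=\sum_ir_{ii}$, where $(r_{ij})$ is the matrix of $\pi_V(r)$ in a basis of $V$.

\begin{theorem}\label{formula}
For any twisting cochain $\theta=(f_n)$ for $p$, the formula
\[
T_n(a_0,\dots,a_n)=\sum_{j=0}^{n}(-1)^{nj}\,\chi\big(f_{n+1}(a_j,\dots,a_n,a_0,\dots,a_{j-1})\big)
\]
defines a chain map $T:\CC(A)\to R_V$. It induces $\Tr_V(A)_n$ for all $n\ge0$.
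\end{theorem}

\begin{proof}
Since $T=\chi\circ\theta^\n$, it suffices to show that $\theta^\n:\CC(A)\to R_\n$ is a chain map inducing $\kappa$. In $\mathcal A(R\ax)$, consider the cochains of degree $0$
\[
u=x\theta,\qquad\ell=-\log(1-u)=\sum_{m\ge1}\frac{u^m}{m}.
\]
The sum is finite in each length, because $u$ vanishes in length $0$. We have
\[
\delta u=\theta-x\theta^2=(1-u)\,\theta .
\]
By Lemma~\ref{cyc}, $(\delta(u^m))^\n=m\,(u^{m-1}\delta u)^\n$, and therefore
\begin{equation}\label{log}
d\,\ell^\n+\ell^\n\,b=(\delta\ell)^\n=\sum_{m\ge1}\big(u^{m-1}(1-u)\,\theta\big)^\n=\theta^\n .
\end{equation}
It follows that $d\,\theta^\n=d\,\ell^\n\,b=\theta^\n\,b$ in $R\ax_\n$, and hence in the subcomplex $R_\n$. So $\theta^\n$ is a chain map.

Next, extend $p$ to $R\ax\to A\ax$. We have $pf_1=\id$, and $pf_m=0$ for $m\ge2$ for degree reasons. Hence $p\,\ell(a_1,\dots,a_m)=\frac1m\,xa_1\cdots xa_m$. The $m$ terms of the cyclic sum agree modulo commutators, so
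\begin{equation}\label{lift}
p\,\ell^\n(a_1,\dots,a_m)=xa_1\cdots xa_m\quad\text{in }A\ax_\n .
\end{equation}
Let $c\in\CC_n(A)$ be a cycle. By \eqref{log}, the element $\ell^\n(c)\in R\ax_\n$ has boundary $\theta^\n(c)\in R_\n$. Its image in $\CC(R)$ is thus a cycle, and by \eqref{lift} this cycle maps to $c$. By the definition \eqref{kappa}, this means that $\kappa[c]=[\theta^\n(c)]$.
\end{proof}

\begin{remark}
In \cite{BKR}, the twisting cochain is also required to be strictly unital: $f_1(1)=1$, and $f_n$ vanishes for $n\ge2$ when one of its arguments is $1$. Theorem~\ref{formula} holds with or without this condition. The cochain built in Lemma~\ref{tw} does satisfy it. Indeed, by induction on $n$, on a tuple with a given entry equal to $1$ all terms on the right of \eqref{mc} vanish except possibly two, and these cancel.
\end{remark}

\end{document}
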